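\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\fh}{f_{\cH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Risk Bound for Kernel Ridge Regression\\
with Predicted Feature Inputs}
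\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel ridge regression (KRR) is often run on features that are themselves
predictions. Bing, He and Wang (2025) showed that the error in these features
enters the excess risk additively, however large it is and however badly the
model is specified. Their proof combines local Rademacher complexities with a
chain of comparisons between empirical and population spectra. We give a
self-contained proof of about two pages. It consists of a trace inequality, the
normal equation, and one application of a Bernstein inequality for random
vectors, which we also prove. The same argument yields more: an oracle
inequality with leading constant one, in which the confidence level no longer
multiplies the critical radius.
\end{abstract}

\section{Introduction}\label{sec_intro}

Many regression procedures have two stages. Raw measurements are first turned
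into features, for instance by principal components, an autoencoder or a
pretrained language model. The response is then regressed onto those features.
This paper concerns the case where the second stage is kernel ridge regression
(KRR).

Let $(Y_i,X_i,Z_i)$, $1\le i\le n$, be independent copies of a triple $(Y,X,Z)$
that obeys
\begin{equation}\label{model}
Y=f^*(Z)+\epsilon .
\end{equation}
The feature $Z\in\cZ\subseteq\RR^r$ is latent and has law $\rho$, the function
$f^*$ is bounded, and the error $\epsilon$ is independent of $(X,Z)$ with mean
zero and variance $\sigma^2$. Only $\cD=\{(Y_i,X_i)\}_{i=1}^n$ is observed. Given
a map $\wh g:\cX\to\cZ$ that predicts $Z$ from $X\in\cX$, one regresses $Y_i$
onto $\wh g(X_i)$ over the reproducing kernel Hilbert space $\cH_K$ of a kernel
$K$. Call the result $\wh f$. For $f\in\cH_K$, the excess risk is
\begin{equation}\label{def_risk}
\cE(f\circ\wh g):=\EE\bigl[Y-f(\wh g(X))\bigr]^2-\sigma^2
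=\EE\bigl[f^*(Z)-f(\wh g(X))\bigr]^2 .
\end{equation}
With $K_z:=K(z,\cdot)$, the quality of $\wh g$ is measured by
\[
\Delta:=\EE\|K_Z-K_{\wh g(X)}\|_K^2 .
\]
The main theorem of \citet[Theorem 1]{bing2025} says that, for a suitable
penalty and with probability at least $1-\eta$,
\begin{equation}\label{rate_intro}
\cE(\wh f\circ\wh g)~\lesssim~\delta_n\log(1/\eta)+\Delta+\|\fh-f^*\|_\rho^2
+\frac{\log(1/\eta)}{n}.
\end{equation}
Here $\fh$ is the best approximation to $f^*$ in $\cH_K$, and $\delta_n$ is the
fixed point of the kernel complexity function $R$ of the \emph{latent} feature.
Our goal is a short proof of \eqref{rate_intro}.

\subsection{Existing approaches for bounding the excess risk}

For observed features there are two standard routes. The integral operator
approach normalizes the features by their regularized covariance and expresses
the risk through the effective dimension
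\citep{zhang2005,caponnetto2007,hsu2014}. The empirical process approach works
with local Rademacher complexities \citep{bartlett2005}. More elementary
arguments exist for the expected risk. \citet{mourtada2022} use exchangeability
in a well-specified model, and \citet{bing2026} prove a sharp oracle inequality
for the expected in-sample risk. Neither gives a deviation bound such as
\eqref{rate_intro}. Note also that the regression of $Y$ on $\wh g(X)$ is in
general misspecified, even if $f^*\in\cH_K$.

For perturbed features and bounded responses, \citet{eckstein2023} show that KRR
is stable in the Wasserstein distance. Their bound divides that distance by the
square root of the penalty, so it is not of the additive form
\eqref{rate_intro}.

The only earlier proof of \eqref{rate_intro} known to us is the original one. It
has to relate $R$ to the complexity $R_x$ of the predicted feature.
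\citet{bing2025} regard a direct comparison as out of reach in general. They
pass instead from a local Rademacher complexity to its empirical version, then
to the spectrum of the kernel matrix of the $\wh g(X_i)$, then to that of the
$Z_i$, and finally to $R$. They also need a localization argument, a contraction
inequality, an operator Bernstein inequality and a separate uniform bound for
the noise.

\subsection{Our contributions}

\paragraph{A short proof of the risk bound.}
We compare the two complexities directly, by computing a trace for the predicted
feature in the eigenbasis of the latent one (Lemma \ref{lem_trace}). This
replaces the whole chain above. The normal equation then reduces
\eqref{rate_intro} to the deviation of a single average of i.i.d.\ vectors. No
localization, empirical process theory, empirical eigenvalues or matrix
concentration are needed. Beyond elementary probability, we use only basic
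spectral theory of compact operators.

\paragraph{A sharp oracle inequality.}
What the proof delivers is an oracle inequality with leading constant one
(Theorem \ref{thm_main}). It implies \eqref{rate_intro}, and it improves the
term $\delta_n\log(1/\eta)$ to $\delta_n$. The argument is specific to the
squared loss. We do not revisit the minimax lower bound of \citet{bing2025} or
their extension to other losses.

\medskip
Section \ref{sec_method} defines the estimator. Section \ref{sec_theory} states
the results and explains the argument. Complete proofs are in Appendices
\ref{app_main} and \ref{app_aux}.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|_\rho$ for the norm of $\cL^2(\rho)$ and $\|\cdot\|_K$ for
that of $\cH_K$, and drop subscripts when the space is clear. The operator
$a\otimes a$ maps $h$ to $\ip{a}{h}a$, and $\preceq$ is the usual order on
self-adjoint operators. The Hilbert--Schmidt operators on $\cH_K$ form the
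Hilbert space $\mathrm{HS}(\cH_K)$, in which
$\ip{G}{a\otimes a}=\ip{a}{Ga}$ and $\|a\otimes a\|=\|a\|^2$. For a function of
$(Y,X,Z)$, the symbol $\EE_n$ is its average over the sample, and $\EE$ is its
mean over a fresh triple with the sample held fixed.

\section{Kernel ridge regression on predicted features}\label{sec_method}

For $\lambda>0$, the estimator is
\begin{equation}\label{def_f_hat}
\wh f=\argmin_{f\in\cH_K}\Bigl\{\EE_n\bigl[Y-f(\wh g(X))\bigr]^2
+\lambda\|f\|_K^2\Bigr\}.
\end{equation}
Put
\[
u:=K_{\wh g(X)},\qquad v:=K_Z ,
\]
so that $f(\wh g(X))=\ip{f}{u}$, $f(Z)=\ip{f}{v}$ and $\Delta=\EE\|u-v\|^2$.
Thus \eqref{def_f_hat} is a ridge regression of $Y$ on $u$, with normal equation
\begin{equation}\label{eq_normal}
\EE_n\bigl[(Y-\ip{\wh f}{u})\,u\bigr]=\lambda\wh f .
\end{equation}

\begin{remark}[Standing conventions]
As in \citet{bing2025}, the map $\wh g$ is measurable and built independently of
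the sample, and every statement is conditional on it. The conditions listed
after \eqref{model} are also theirs. Independence of $\epsilon$ from $(X,Z)$ is
used in their Appendix A.1, and the constants in their theorem depend on
$\|f^*\|_\infty$.
\end{remark}

\section{Theory of KRR on predicted features}\label{sec_theory}

\subsection{Decomposition of the excess risk}

For any $f\in\cH_K$ we have
$f^*(Z)-f(\wh g(X))=(f^*-f)(Z)+\ip{f}{v-u}$, and hence
\begin{equation}\label{eq_decomp}
\cE(f\circ\wh g)~\le~2\|f-f^*\|_\rho^2+2\|f\|_K^2\,\Delta .
\end{equation}
It is therefore enough to compare $\wh f$ with one fixed $f$. The bound
\eqref{rate_intro} corresponds to the following choice.

\begin{assumption}\label{ass_f_H}
The infimum of $\|f-f^*\|_\rho$ over $f\in\cH_K$ is attained at some $\fh$.
\end{assumption}

\subsection{Non-asymptotic upper bounds of the excess risk}

The next two conditions are Assumptions 2 and 4 of \citet{bing2025}.

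\begin{assumption}\label{ass_K}
$K$ is a continuous, symmetric, positive semi-definite kernel on $\cZ$, bounded
by $\kappa^2<\infty$.
\end{assumption}

\begin{assumption}\label{ass_noise}
For some $\gamma>0$ and every $s\in\RR$, one has
$\EE e^{s\epsilon}\le e^{s^2\gamma^2}$.
\end{assumption}

Under Assumption \ref{ass_K}, the space $\cH_K$ is separable and
$\|u\|,\|v\|\le\kappa$. So the covariance operators
\[
T:=\EE[v\otimes v],\qquad T_x:=\EE[u\otimes u]
\]
have finite trace. If $\iota:\cH_K\to\cL^2(\rho)$ is the natural map, then
$T=\iota^*\iota$, while the integral operator of $K$ on $\cL^2(\rho)$ is
$\iota\iota^*$. The two therefore have the same nonzero eigenvalues
$\mu_1\ge\mu_2\ge\cdots$, and we need no separate assumption on an
eigen-expansion. Like \citet{bing2025}, we exclude the degenerate case $T=0$.
The kernel complexity function is
\[
R(\delta)=\Bigl(\frac1n\sum_{j}\min\{\delta,\mu_j\}\Bigr)^{1/2},
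\]
and the critical radius $\delta_n$ is the positive solution of
$R(\delta)=\delta$. Since $R^2(\delta)/\delta$ is non-increasing,
\begin{equation}\label{eq_subroot}
R^2(\lambda)\le\lambda\delta_n\qquad\text{for all }\lambda\ge\delta_n .
\end{equation}

\begin{theorem}\label{thm_main}
Suppose that model \eqref{model} and Assumptions \ref{ass_K}--\ref{ass_noise}
hold. Fix $f\in\cH_K$ and $\eta\in(0,1)$, and put
$L^2=1+\kappa^2+\gamma^2+(\|f^*\|_\infty+\kappa\|f\|_K)^2$. There is an absolute
constant $c_0$ such that, for any fixed
\begin{equation}\label{cond_lambda}
\lambda~\ge~c_0L^2\Bigl(\delta_n+\sqrt{\frac{\Delta}{n}}
+\frac{\log(1/\eta)}{n}\Bigr),
\end{equation}
with probability at least $1-\eta$,
\begin{equation}\label{bd_oracle}
\cE(\wh f\circ\wh g)+\lambda\|\wh f\|_K^2
~\le~\cE(f\circ\wh g)+\lambda\|f\|_K^2+\frac{\lambda}{2}.
\end{equation}
\end{theorem}

Taking $f=\fh$ and using \eqref{eq_decomp} gives the result we set out to prove.

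\begin{corollary}[Theorem 1 of \citealp{bing2025}]\label{cor_main}
Suppose that model \eqref{model} and Assumptions \ref{ass_f_H}--\ref{ass_noise}
hold. Let $\eta_0\in(0,1)$ be any numerical constant. For $\eta\in(0,\eta_0]$,
put
\[
b_n=\delta_n\log(1/\eta)+\Delta+\|\fh-f^*\|_\rho^2+\frac{\log(1/\eta)}{n}.
\]
There are constants $C$ and $C'$, depending only on $\kappa$, $\gamma$,
$\|f^*\|_\infty$ and $\|\fh\|_K$, such that the choice $\lambda=Cb_n$ gives
$\cE(\wh f\circ\wh g)\le C'b_n$ with probability at least $1-\eta$.
\end{corollary}

\begin{remark}[The range of $\eta$]
The original statement is written for all $\eta\in(0,1)$, but it has to be read
with $\eta$ bounded away from one. To see this, let $X=Z$ be uniform on
$\{1,\ldots,2n\}$, let $\wh g$ be the identity, and take
$K(z,z')=1\{z=z'\}$ and $f^*\equiv(2n)^{-1/2}$. Then $\Delta=0$, $\fh=f^*$ and
$\|\fh\|_K=1$. By \eqref{eq_normal}, $\wh f$ vanishes at every unsampled point,
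so $\cE(\wh f\circ\wh g)\ge1/(4n)$ for every sample. Yet $b_n\to0$ as
$\eta\to1$. Theorem \ref{thm_main} holds for all $\eta\in(0,1)$.
\end{remark}

\begin{remark}[Comparison with the original bound]
Let $f=\fh$ and take equality in \eqref{cond_lambda}. As
$\sqrt{\Delta/n}\le\Delta+1/n$, Theorem \ref{thm_main} and \eqref{eq_decomp}
give, with probability at least $1-\eta$,
\[
\cE(\wh f\circ\wh g)~\lesssim~\delta_n+\Delta+\|\fh-f^*\|_\rho^2
+\frac{\log(e/\eta)}{n}.
\]
The confidence level no longer multiplies $\delta_n$, and the approximation
error no longer appears in $\lambda$.
\end{remark}

\subsection{Proof techniques}\label{sec_techniques}

\subsubsection{Comparing the complexities at the population level}

We normalize the predicted feature by its own covariance, as is customary in the
integral operator approach \citep{caponnetto2007,hsu2014}:
\begin{equation}\label{def_w}
w:=(I+T_x/\lambda)^{-1/2}u,\qquad
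\Sigma:=\EE[w\otimes w]=\lambda T_x(T_x+\lambda I)^{-1}.
\end{equation}
These formulas show that
\begin{equation}\label{eq_w}
\|w\|\le\kappa,\qquad \Sigma\preceq\lambda I,\qquad \Sigma\preceq T_x .
\end{equation}
The ratio $\tr(\Sigma)/\lambda$ is the effective dimension of the predicted
feature. The following lemma bounds it by the complexity of the latent feature.

\begin{lemma}\label{lem_trace}
Under Assumption \ref{ass_K}, for every $\lambda>0$,
$\ \tr(\Sigma)\le2nR^2(\lambda)+2\Delta$.
\end{lemma}

The point is that a trace may be computed in any orthonormal basis. We use the
eigenbasis of $T$, so the eigenvalues of $T_x$ never appear. The lemma is close
in spirit to the perturbation inequality of \citet{mirsky1960} for singular
values, which \citet{tajfar2026} apply to the effective dimension of a matrix.

\subsubsection{Reducing the risk to a single average}

Let $\xi:=Y-\ip{f}{u}$ be the residual of the fixed function $f$, and set
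\begin{equation}\label{def_U}
U:=(\xi w,\ w\otimes w)\ \in\ \cG:=\cH_K\oplus\mathrm{HS}(\cH_K).
\end{equation}
This one vector carries the noise, the misspecification and the randomness of
the design. We show that \eqref{bd_oracle} holds on the event
\begin{equation}\label{event}
\|(\EE_n-\EE)U\|\le\lambda/2 .
\end{equation}
To do so we test the normal equation against $\wh f-f$, a familiar way to obtain
leading constant one \citep[see, e.g.,][]{koltchinskii2011}. The stochastic term
is then absorbed by the curvature of the penalized risk, whatever the size of
$\wh f-f$. This is why no localization is required.

\subsubsection{Bounding the average}

Up to constants, $U$ has total variance at most $\tr(\Sigma)$, and variance at
most $\lambda$ in each direction. The probability of \eqref{event} is therefore
controlled by a Bernstein inequality that keeps these two variances apart (Lemma
\ref{lem_bernstein}).

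\appendix
\section*{Appendix}

Appendix \ref{app_main} proves the results of Section \ref{sec_theory}. Appendix
\ref{app_aux} proves the one concentration inequality that they use.

\section{Main proofs}\label{app_main}

\subsection{Proof of Theorem \ref{thm_main}: the oracle inequality}

\begin{proof}
Let $w$, $\Sigma$ and $U$ be as in \eqref{def_w} and \eqref{def_U}.

\medskip\noindent\textit{Step 1: The event \eqref{event} implies
\eqref{bd_oracle}.}
Write $Q(f)=\cE(f\circ\wh g)+\lambda\|f\|^2$, $h=\wh f-f$ and
$q=(I+T_x/\lambda)^{1/2}h$. Then
\[
\ip{h}{u}=\ip{q}{w},\qquad
\EE\ip{h}{u}^2+\lambda\|h\|^2=\lambda\|q\|^2,\qquad
Y-\ip{\wh f}{u}=\xi-\ip{q}{w}.
\]
By \eqref{def_risk}, expanding the quadratic $Q$ around $\wh f$ gives
\[
Q(f)=Q(\wh f)+2\,\EE\bigl[(Y-\ip{\wh f}{u})\ip{h}{u}\bigr]
-2\lambda\ip{\wh f}{h}+\lambda\|q\|^2 .
\]
Substitute \eqref{eq_normal} for $\lambda\wh f$. On the event \eqref{event}, we
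obtain
\begin{align*}
Q(\wh f)-Q(f)+\lambda\|q\|^2
&=2(\EE_n-\EE)\bigl[\xi\ip{q}{w}-\ip{q}{w}^2\bigr]\\
&=2\bigl\langle(\EE_n-\EE)U,\ (q,\,-q\otimes q)\bigr\rangle\\
&\le\lambda\sqrt{\|q\|^2+\|q\|^4}~\le~\lambda\|q\|^2+\lambda/2 .
\end{align*}
Cancelling $\lambda\|q\|^2$ leaves \eqref{bd_oracle}.

\medskip\noindent\textit{Step 2: Bounding the moments of $U$.}
Let $\tau=\epsilon/\gamma$ and $m=f^*(Z)-\ip{f}{u}$. Then $\xi=m+\gamma\tau$ and
$|m|\le\|f^*\|_\infty+\kappa\|f\|$. Thus
\[
U-\EE U=(A-\EE A)+\tau B,\qquad A:=(mw,\ w\otimes w),\quad B:=(\gamma w,\ 0),
\]
where $\tau$ is independent of $(A,B)$. Note that
$m^2+\|w\|^2+\gamma^2\le L^2$. Hence, for any $y=(b,G)\in\cG$ with $\|y\|\le1$,
\[
\|A\|^2+\|B\|^2\le L^2\|w\|^2,\qquad
\ip{y}{A}^2+\ip{y}{B}^2\le L^2\bigl(\ip{b}{w}^2+\|Gw\|^2\bigr),
\]
the second by the Cauchy--Schwarz inequality. The first right-hand side is at
most $L^4$ and has mean $L^2\tr(\Sigma)$. The second has mean
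$L^2\{\ip{b}{\Sigma b}+\tr(G\Sigma G^*)\}\le L^2\lambda$, by \eqref{eq_w}.

Put $c=2e^5$, $\theta=1/(4cL^2)$ and $V=\theta(U-\EE U)$. Then
$\|V\|\le\theta L^2(2+|\tau|)\le1+|\tau|$. Also
\[
\ip{y}{V}^2\le\theta^2(1+\tau^2)\bigl(\ip{y}{A-\EE A}^2+\ip{y}{B}^2\bigr),
\]
and the same holds with $\|\cdot\|$ in place of $\ip{y}{\cdot}$. Assumption
\ref{ass_noise} gives
$\EE[(1+\tau^2)e^{1+|\tau|}]\le\EE e^{1+2|\tau|}\le c$. Centering $A$ does not
increase its second moments, and $c\theta^2L^2=\theta/4$. By independence,
therefore,
\begin{equation}\label{eq_moments}
\EE\bigl[\|V\|^2e^{\|V\|}\bigr]\le\frac{\theta\tr(\Sigma)}{4},\qquad
\EE\bigl[\ip{y}{V}^2e^{\|V\|}\bigr]\le\frac{\theta\lambda}{4}.
\end{equation}

\medskip\noindent\textit{Step 3: The event \eqref{event} has probability at
least $1-\eta$.}
Let $t=\log(1/\eta)$ and $c_0=64c$. Condition \eqref{cond_lambda} reads
\[
\delta_n+\sqrt{\Delta/n}+t/n~\le~\theta\lambda/16 .
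\]
In particular $\delta_n\le\lambda$ and $\sqrt{\Delta/n}\le\lambda$. So Lemma
\ref{lem_trace} and \eqref{eq_subroot} give
\[
\tr(\Sigma)~\le~2n\lambda\bigl(\delta_n+\sqrt{\Delta/n}\bigr)
~\le~n\theta\lambda^2/8 .
\]
By \eqref{eq_moments}, Lemma \ref{lem_bernstein} applies to $V$ with
$\alpha=n\theta^2\lambda^2/32$ and $\beta=\theta\lambda/4$. With probability at
least $1-\eta$,
\[
\|(\EE_n-\EE)U\|~\le~\frac{\sqrt{2n\alpha}+n\beta/2+t}{n\theta}
~\le~\frac\lambda4+\frac\lambda8+\frac\lambda{16}~<~\frac\lambda2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem_trace}: comparing the complexities}

\begin{proof}
Let $\{e_j\}$ be an orthonormal basis of $\cH_K$ made of eigenvectors of $T$,
including a basis of its null space. The nonzero values among
$\EE\ip{e_j}{v}^2=\ip{e_j}{Te_j}$ are $\mu_1,\mu_2,\ldots$. By \eqref{eq_w},
\[
\ip{e_j}{\Sigma e_j}~\le~\min\bigl\{\lambda,\ \EE\ip{e_j}{u}^2\bigr\}
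~\le~2\min\bigl\{\lambda,\ \EE\ip{e_j}{v}^2\bigr\}+2\,\EE\ip{e_j}{u-v}^2 .
\]
Summing over $j$ and using Parseval's identity gives
$\tr(\Sigma)\le2nR^2(\lambda)+2\,\EE\|u-v\|^2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor_main}}

\begin{proof}
Let $t=\log(1/\eta)\ge t_0:=\log(1/\eta_0)$. Since
$\sqrt{\Delta/n}\le\Delta+1/n$,
\[
\delta_n+\sqrt{\Delta/n}+t/n~\le~(\Delta+t/n)+(\delta_n+1/n)~\le~(1+1/t_0)\,b_n .
\]
So $\lambda=Cb_n$ satisfies \eqref{cond_lambda} with $f=\fh$ whenever
$C\ge c_0L^2(1+1/t_0)$. By \eqref{bd_oracle} and \eqref{eq_decomp}, with
probability at least $1-\eta$,
\[
\cE(\wh f\circ\wh g)~\le~2\|\fh-f^*\|_\rho^2+2\|\fh\|_K^2\Delta
+\bigl(\|\fh\|_K^2+\tfrac12\bigr)Cb_n
~\le~(C+2)\bigl(1+\|\fh\|_K^2\bigr)b_n .\qedhere
\]
\end{proof}

\section{Auxiliary lemma}\label{app_aux}

Bernstein inequalities in Hilbert space go back to \citet{yurinskii1970}.
Versions that separate the total variance from the directional variance are also
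known; see \citet{einmahl2008} and, for martingales, \citet{janz2026}. We claim
no novelty for the form below. Its proof follows the method of
\citet{pinelis1994}, who adds one summand at a time to a smooth function of the
norm. We use $\exp\sqrt{a^2+\|x\|^2}$ in place of his $\cosh\|x\|$.

\begin{lemma}\label{lem_bernstein}
Let $V,V_1,\ldots,V_n$ be i.i.d.\ centered vectors in a real separable Hilbert
space. Suppose that $\alpha,\beta>0$ satisfy $\EE[\|V\|^2e^{\|V\|}]\le\alpha$
and $\EE[\ip{y}{V}^2e^{\|V\|}]\le\beta$ for all $\|y\|\le1$. Then, for every
$t>0$,
\[
\PP\Bigl\{\Bigl\|\sum_{i=1}^nV_i\Bigr\|>\sqrt{2n\alpha}+\frac{n\beta}{2}+t\Bigr\}
\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt{n\alpha/2}$ and $\psi(x)=\sqrt{a^2+\|x\|^2}$. Fix $x$, and put
\[
D=\psi(x+V)-\psi(x),\qquad \ell=\ip{x/\psi(x)}{V}.
\]
As $\psi$ is $1$-Lipschitz, $D\le\|V\|$. Concavity of the square root and
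$\psi(x)\ge a$ give $D\le\ell+\|V\|^2/(2a)$. By convexity of the exponential,
and then Taylor's formula with $|\ell|\le\|V\|$,
\[
e^{D}~\le~e^{\ell}+(D-\ell)e^{D}
~\le~1+\ell+\Bigl(\frac{\ell^2}{2}+\frac{\|V\|^2}{2a}\Bigr)e^{\|V\|}.
\]
Since $\EE\ell=0$ and $\|x/\psi(x)\|\le1$, it follows that
$\EE e^{\psi(x+V)}\le e^{\psi(x)+\beta/2+\alpha/(2a)}$ for every $x$. Apply this
to $V_n,\ldots,V_1$ in turn, each time conditioning on the earlier summands. As
$\|x\|\le\psi(x)$ and $\psi(0)=a$, the mean of $\exp\|\sum_iV_i\|$ is at most
\[
\exp\Bigl(a+\frac{n\alpha}{2a}+\frac{n\beta}{2}\Bigr)
=\exp\Bigl(\sqrt{2n\alpha}+\frac{n\beta}{2}\Bigr).
\]
Markov's inequality gives the claim.
\end{proof}

\end{document}
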